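\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{The optimal complexity of approximating irregular functionals\\ of elliptic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taguchi, Tanaka and Yuasa \cite{TTY} bounded the cost of computing $\e[f(X(1))]$ with root mean square error $\varepsilon$, where $X$ is a uniformly elliptic diffusion in $\real^d$ and $f$ is irregular. For Lipschitz coefficients and $f$ of bounded variation their bound is about $\varepsilon^{-3}$. Other methods reach the Monte Carlo cost $\varepsilon^{-2}$.
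We determine the optimal exponent, for every H\"older smoothness of the coefficients and every Besov smoothness of a bounded payoff. It is always smaller than $2$.
In particular, for autonomous coefficients that are H\"older continuous of order greater than $1/2$ and bounded payoffs of bounded variation, the complexity has the exact order $\varepsilon^{-2d/(d+1)}$.
The upper bounds count all operations. The lower bounds hold for all adaptive randomized algorithms and count only function evaluations.
\end{abstract}

\section{Introduction}

A basic task in the numerical analysis of stochastic differential equations (SDEs) is to compute
\begin{align}\label{sde}
S:=\e[f(X(1))],\qquad \rd X(t)=b(t,X(t))\rd t+\sigma(t,X(t))\rd B(t),\quad X(0)=0\in\real^d,
\end{align}
where $B$ is a Brownian motion. When $S$ is a probability or the price of a digital option, $f$ is discontinuous, and this slows down the multilevel Monte Carlo (MLMC) method \cite{Gi}.
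The loss was analysed for $d=1$ in \cite{Av,GHM}. Taguchi, Tanaka and Yuasa \cite{TTY} extended Avikainen's estimate to $\real^d$, for functions of bounded variation and for several Sobolev scales. For uniformly elliptic equations and $f\in BV(\real^d)\cap L^\infty(\real^d)$, they obtained root mean square error $\varepsilon$ at a cost close to $\varepsilon^{-3}$ for Lipschitz coefficients, and close to $\varepsilon^{-5/2}$ for smoother ones.

Better methods are available. Under additional assumptions, adaptive refinement \cite{HST} and path branching \cite{GH} lower the cost to $\varepsilon^{-2}$, up to logarithms. Unbiased estimators come from the parametrix method \cite{BK,AK}. Blanchet, Jin and Liu \cite{BJL} recently gave exact samplers with finite expected work for uniformly elliptic equations with bounded coefficients of class $C^1_b$, so that $\varepsilon^{-2}$ is attained for every bounded $f$.
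These results are upper bounds for particular methods, and none goes below $\varepsilon^{-2}$. They leave open how much work the problem itself requires. We answer this question. The following is a special case.

\begin{Thm}\label{intro}
Let $d\ge1$ and $\alpha>1/2$. Consider autonomous equations \eqref{sde} for which $a=\sigma\sigma^\top$ and $b$ lie in a ball of $C_b^\alpha$ and $a$ is uniformly elliptic, and payoffs in the unit ball of $BV(\real^d)\cap L^\infty(\real^d)$. The least expected cost at which a randomized algorithm computes $S$ with root mean square error $\varepsilon$, uniformly over these data, is of order
\[
\varepsilon^{-2d/(d+1)}.
\]
\end{Thm}

Thus the cost is $\varepsilon^{-1}$, $\varepsilon^{-4/3}$ and $\varepsilon^{-3/2}$ in dimensions one, two and three. Theorem \ref{main} gives the exponent for all degrees of smoothness, with or without time dependence.

The algorithm has three parts. First, we replace $(a,b)$ by a smooth interpolant $(\bar a,\bar b)$ on a mesh of width $r$. We estimate the resulting change of $S$ by sampling the difference of two parametrix series. A sample has mean cost $O(1)$ and size about $r^\alpha$, however irregular $f$ is.
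Second, we compute the density of the regularized diffusion to arbitrary polynomial accuracy, at a cost almost linear in the number of mesh points. For autonomous equations time stepping is too expensive for this. We use instead a small number of resolvents of a non-reversible lattice chain, which are obtained from solvers for directed graph Laplacians \cite{C16,C17}.
Third, we integrate $f$ against the computed density by stratified sampling.

The closest earlier work is that of Petras and Ritter \cite{PR}. For parabolic equations with a fixed second order part and variable drift and potential, they obtained almost matching bounds in many H\"older classes, by applying Smolyak formulas and variance reduction to the parametrix series. Deterministic quadrature for SDEs with smooth data is studied in \cite{MRY}. We know of no earlier determination of the randomized complexity for an unknown diffusion matrix and discontinuous payoffs.

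Several ingredients are borrowed. Separation of a main part, and the method for the lower bounds, go back to Bakhvalov (see \cite{No,HM}). Sampling of the parametrix series is due to \cite{BK,AK}, and its stability is studied in \cite{KKM}. Short time expansions like that of Lemma \ref{short} are classical (see \cite{LPP}). Interpolation at random nodes is used in \cite{He}. For reversible chains, heat kernels were reduced to Laplacian systems in \cite{OSV}.

Section \ref{sec2} introduces the classes of data and the model of computation, recalls the estimates we need, and then states and proves the main results. Section \ref{sec3} applies them to the function spaces of \cite{TTY}.

\subsection*{Notations}
The centred Gaussian density with covariance matrix $A$ is $g_A$, and $g_c:=g_{cI}$. Matrices carry the operator norm, and $A:A':=\mathrm{tr}(AA')$. The norm of $L^p(\real^d)$ is $\|\cdot\|_p$, and $\|\cdot\|_\infty$ is the supremum norm. Constants $C,c>0$ may depend on $d$, on the classes of data and on the fixed parameters $m,\kappa,K,M$ below. They do not depend on the individual data or on $n$.

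\section{Optimal error bounds}\label{sec2}

\subsection{Function spaces and algorithms}

\subsubsection*{Coefficients}
For $w=(t,x)$ put $\|w\|:=|t|^{1/2}+|x|$, and give the monomial $t^ix^\nu$ the degree $2i+|\nu|$. Let $\alpha>0$. For a function $\varphi$ on $[0,1]\times\real^d$ we write $\|\varphi\|_{(\alpha)}\le\Lambda$ if, for each $w$, there is a polynomial $P_w$ of degree less than $\alpha$, with coefficients bounded by $\Lambda$, such that
\[
|\varphi(w')-P_w(w'-w)|\le\Lambda\|w'-w\|^\alpha\quad\text{for all }w'.
\]
For $\alpha\le1$ this says that $\varphi$ is bounded, $\alpha$-H\"older in space and $\alpha/2$-H\"older in time.

Fix $\Lambda\ge2$. Let $\mathcal C^\alpha_{d+2}$ be the set of pairs $(a,b)$ with $a$ symmetric, $a\ge\Lambda^{-1}I$ and $\|a\|_{(\alpha)},\|b\|_{(\alpha)}\le\Lambda$. Let $\mathcal C^\alpha_d$ consist of those pairs that do not depend on $t$. We treat both as $\mathcal C^\alpha_D$, $D\in\{d,d+2\}$. With $\gamma:=\min\{\alpha,1\}$ we always have $\|a\|_{(\gamma)},\|b\|_{(\gamma)}\le C$. The law of $X$ is determined by $a=\sigma\sigma^\top$ and $b$.

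\subsubsection*{Payoffs}
For $s>0$ and $p\in[1,\infty]$, let $\mathcal F^{s,p}$ be the set of Borel functions with
\[
\|f\|_\infty\le1,\qquad\|f\|_p\le1,\qquad\|\Delta_z^{\lfloor s\rfloor+1}f\|_p\le|z|^s\quad(z\in\real^d),
\]
where $\Delta_zf:=f(\cdot+z)-f$. This is a ball of $B^s_{p,\infty}\cap L^\infty$. Put
\begin{align}\label{sstar}
s_*:=s-\zeta\Big(\frac1p-\frac12\Big),\qquad
\zeta:=\begin{cases}0,&p\ge2,\\ \min\{sp,d\},&p<2.\end{cases}
\end{align}
Bounded variation corresponds to $s=p=1$, and then $s_*=1/2$.

Fix $m\in\mathbb N$. For $j\in\mathbb Z^d$ and $\ell\in\{1,\frac12,\frac14,\dots\}$, divide $j+[0,1)^d$ into cubes $J$ of side $\ell$, and set
\[
\mathcal E_j(f,\ell)^2:=\sum_J\inf_{\deg P<m}\|f-P\|^2_{L^2(J)}.
\]

\begin{Lem}\label{besov}
If $f\in\mathcal F^{s,p}$ and $m>s$, then $\mathcal E_j(f,\ell)\le C\ell^{s_*}$.
\end{Lem}
\begin{proof}
Let $f_\ell$ be the cubewise $L^2$-projection of $f$ onto polynomials of degree less than $m$. Then $\|f_\ell\|_\infty\le C$, and Whitney's inequality gives $\|f-f_\ell\|_p\le C\ell^s$ (see \cite{DP}). For $p\ge2$, use H\"older's inequality on the unit cube. For $p<2$ and $sp\le d$, use $\|f-f_\ell\|_2^2\le C\|f-f_\ell\|_p^p$ and $sp=2s_*$. In the remaining case, apply Whitney's inequality after the embedding $B^s_{p,\infty}\subset B^{s_*}_{2,\infty}$.
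\end{proof}

\subsubsection*{Algorithms}
We use the real number model. An arithmetic operation, a comparison, a memory access, an evaluation of $\lfloor\cdot\rfloor$, $\exp$ or $\log$, and a uniform or normal random number each cost one unit. So does an evaluation of $a$, $b$ or $f$ at one point. The points and their number may be chosen adaptively. Define
\[
e_n:=\inf_{A}\ \sup_{(a,b)\in\mathcal C^\alpha_D,\ f\in\mathcal F^{s,p}}\e\big[|A(a,b,f)-S|^2\big]^{1/2},
\]
where $A$ runs over the algorithms with expected cost at most $n$ on every input.

\subsection{Transition densities and resolvents}

Write $P_{t,t'}$ for the transition operators and $p(w,w')$ for the transition density. For $w=(t,x)$ and $w'=(t',x')$ with $t<t'$, put
\begin{align*}
Z(w,w')&:=g_{(t'-t)a(w')}(x'-x),\\
H(w,w')&:=\tfrac12\big(a(w)-a(w')\big):D_x^2Z(w,w')+b(w)\cdot\nabla_xZ(w,w').
\end{align*}
The next lemma collects classical facts. See \cite[Chapters 1, 3 and 9]{Fr} and \cite[Chapter IV]{LSU}, and \cite{LM} for the lower bound in (ii).

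\begin{Lem}\label{classical}
Let $\|a\|_{(\gamma)},\|b\|_{(\gamma)}\le\Lambda'$ and $a\ge I/\Lambda'$. The following hold, with constants depending only on $d,\gamma,\Lambda',k$, and in \textup{(iv)} also on the bounds for the derivatives.
\begin{itemize}
\item[(i)] With $w_0=w$ and $w_{k+1}=w'$,
\[
p(w,w')=\sum_{k\ge0}\int_{t<t_1<\dots<t_k<t'}Z(w_0,w_1)\prod_{i=1}^kH(w_i,w_{i+1})\,\rd w_1\cdots\rd w_k .
\]
\item[(ii)] $c\,g_{c(t'-t)}(x'-x)\le p(w,w')\le C\,g_{C(t'-t)}(x'-x)$.
\item[(iii)] If $(a,b)$ is autonomous and $P_t:=P_{0,t}$, then $\|\partial_t^kP_tv\|_\infty\le C_kt^{-k}\|v\|_\infty$ for $0<t\le2$.
\item[(iv)] If all derivatives of $a,b$ are bounded, then $\|D^kP_{0,1}v\|_\infty\le C_k\|v\|_\infty$.
\item[(v)] The bounded solution of $\partial_tu+\frac12a:D^2u+b\cdot\nabla u=F$, $u(1,\cdot)=0$, satisfies $\|D^2u\|_\infty\le C\|F\|_{(\gamma/2)}$.
\end{itemize}
\end{Lem}

In (iii), the case $k=1$ is the interior Schauder estimate. The general case follows by differentiating $P_{t_1+\dots+t_k}=P_{t_1}\cdots P_{t_k}$ once in each $t_i$.

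For autonomous equations we also need the almost linear time algorithm for personalized PageRank vectors.

\begin{Lem}[\cite{C17}, with the reductions of \cite{C16}]\label{pagerank}
Let $Q$ be an irreducible stochastic matrix with $N_Q$ nonzero entries, each at least $q_0$. Let $\mu$ be a probability row vector and $\lambda,\eta\in(0,1/2]$, and put $\mathcal R:=\lambda(I-(1-\lambda)Q)^{-1}$. There is a randomized algorithm which, with probability at least $1/2$, returns $\mu'$ with $\|\mu'-\mu\mathcal R\|_{\ell^1}\le\eta$ in
\[
N_Q^{1+o(1)}\log^{O(1)}\big(N_Q/(\lambda\eta q_0)\big)
\]
operations.
\end{Lem}

Success can be certified. The $\ell^1$-norm of the residual $\lambda\mu-\mu'(I-(1-\lambda)Q)$ lies between $\lambda$ times and $2$ times the error. So we run the algorithm with accuracy $\lambda\eta/2$ until the residual is at most $\lambda\eta$, and then normalize the positive part of $\mu'$. At the same order of expected cost, this gives a probability vector that is surely within $2\eta$ of $\mu\mathcal R$.

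\subsection{Main results}

\begin{Thm}\label{main}
Let $d\ge1$, $D\in\{d,d+2\}$, $\alpha,s>0$ and $p\in[1,\infty]$. For every $\kappa>0$ and all $n\ge1$,
\[
c\,n^{-1/2}\big(n^{-\alpha/D}+n^{-s_*/d}\big)\le e_n\le C\,n^{-1/2}\big(n^{-\alpha/D+\kappa}+n^{-s_*/d}\big).
\]
In particular, $e_n\asymp n^{-1/2-s_*/d}$ whenever $\alpha/D>s_*/d$.

The lower bound holds even if only evaluations of $a,b,f$ are charged. Its second term holds for each single equation in $\mathcal C_D^\alpha$, known in advance. Its first term holds for $b=0$ and one fixed smooth payoff.
\end{Thm}

The upper bound is attained by a quadrature rule that does not depend on $f$. Let $\ell_j$ be the largest integer power of $2$ not exceeding $\min\{1,n^{-1/d}(1+|j|)^2\}$.

\begin{Thm}\label{rule}
Fix $m\in\mathbb N$ and $\kappa\in(0,1)$. From evaluations of $(a,b)\in\mathcal C^\alpha_D$ alone, one can construct at expected cost $Cn$ a random signed measure $\mu_n$ with at most $Cn$ atoms such that, for every bounded Borel function $f$,
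\[
\e\big[|\mu_n(f)-S|^2\big]\le\frac Cn\Big\{n^{-2(1-\kappa)^2\alpha/D}\|f\|_\infty^2+\sum_{j\in\mathbb Z^d}e^{-c|j|^2}\mathcal E_j(f,\ell_j)^2\Big\}.
\]
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(i)] By dominated convergence, the root mean square error of $\mu_n$ is $o(n^{-1/2})$ for every bounded Borel $f$.
\item[(ii)] When $\alpha/D\le s_*/d$, we determine the exponent of $e_n$, but a factor $n^\kappa$ separates the two bounds. Our constants grow quickly with $d$, and we make no claim about practical efficiency in high dimension.
\item[(iii)] Lemma \ref{pagerank} serves only to bound the number of arithmetic operations when $D=d$. The case $D=d+2$, and all bounds on the number of evaluations, are independent of it.
\end{itemize}
\end{Rem}

We prepare the proof of Theorem \ref{rule} in four lemmas. We may assume that $n$ is large, since $\mu_n=0$ will do for bounded $n$. Choose integer powers of two $r$ and $\theta$, and define $h,\delta,R$, by
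\begin{align}\label{param}
r\asymp n^{-(1-\kappa)/D},\qquad\theta\asymp n^{-\kappa/(10d)},\qquad h:=\theta^2r^2,\qquad\delta:=\theta\sqrt h,\qquad R:=1/\theta.
\end{align}

\subsubsection*{Regularization of the coefficients}

\begin{Lem}\label{surrogate}
There is a smooth pair $(\bar a,\bar b)$, autonomous if $(a,b)$ is, such that $(2\Lambda)^{-1}I\le\bar a\le2\Lambda I$ and, for $\varphi\in\{a,b\}$,
\[
\|\varphi-\bar\varphi\|_\infty\le Cr^\alpha,\qquad\|\bar\varphi\|_{(\gamma)}\le C,\qquad
|\partial_t^i\partial_x^\nu\bar\varphi|\le C_{i,\nu}\,r^{\gamma-2i-|\nu|}\quad(2i+|\nu|\ge1).
\]
The value of $\bar\varphi$, or of a fixed derivative, at any point can be computed at cost $O(1)$.
\end{Lem}
\begin{proof}
Consider the grid $(r^2\mathbb Z\cap[0,1])\times r\mathbb Z^d$. For each node $z$, let $I_z\varphi$ be the tensor Lagrange interpolant of degree $\lceil\alpha\rceil$ in each variable, on a block of consecutive nodes containing $z$. Take an explicit function $\chi\in C_c^\infty((-1,1))$ with $\sum_{i\in\mathbb Z}\chi(\cdot-i)=1$. Its rescaled tensor products form a partition of unity $(\chi_z)$ adapted to the grid. Put $\bar\varphi:=\sum_z\chi_zI_z\varphi$. Only boundedly many nodes enter at each point, which gives the cost.

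The map $\varphi\mapsto\bar\varphi$ is linear and reproduces polynomials of degree less than $\alpha$. Moreover,
\[
|\partial_t^i\partial_x^\nu\bar\varphi(w)|\le Cr^{-2i-|\nu|}\max\{|\varphi(z)|:\|z-w\|\le Cr\}.
\]
Applying this to $\varphi-P_w(\cdot-w)$ gives the first estimate, and hence the bounds on $\bar a$. Applying it to $\varphi-\varphi(w)$ gives the third. The H\"older bound follows from the third estimate when $\|w-w'\|\le r$, and from the first estimate and $\|\varphi\|_{(\gamma)}\le C$ otherwise.
\end{proof}

From now on a bar marks objects belonging to $(\bar a,\bar b)$, and $\bar p_1$ is the density of $\bar X(1)$. The constants of Lemma \ref{classical} (i)--(iii) for this pair are uniform in $n$.

\subsubsection*{The difference of two diffusions}

\begin{Lem}\label{difference}
At expected cost $O(1)$ one can sample a pair $(W,Y)\in\real\times\real^d$ such that $\e[W^2]\le Cr^{2(1-\kappa)\alpha}$ and $\e[Wf(Y)]=S-\bar S$ for every bounded Borel $f$.
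\end{Lem}
\begin{proof}
Put $\tau:=t'-t$ and $G:=g_{4\Lambda\tau}(x'-x)$. For $(2\Lambda)^{-1}I\le A\le2\Lambda I$ and $k\le2$, the function $D^k_xg_{\tau A}(x'-x)$ and its first derivatives in $A$ are bounded by $C\tau^{-k/2}G$. This remains true after multiplication by $1+|x'-x|/\sqrt\tau$. Hence Lemma \ref{surrogate} gives
\[
Z,\bar Z\le CG,\qquad|Z-\bar Z|\le Cr^\alpha G,\qquad|H|,|\bar H|\le C\tau^{\gamma/2-1}G,\qquad|H-\bar H|\le Cr^\alpha\tau^{-1}G.
\]
Let $\beta:=\kappa\gamma/2$. Interpolating between the last two bounds yields
\begin{align}\label{Hbound}
|H|,|\bar H|\le C\tau^{\beta-1}G,\qquad|H-\bar H|\le Cr^{(1-\kappa)\alpha}\tau^{\beta-1}G.
\end{align}

Draw $k\ge0$ with probability $2^{-k-1}$. Draw independent $\tau_1,\dots,\tau_k$ with density $\beta\tau^{\beta-1}$ on $(0,1)$, and set $\tau_0:=1-\sum_{i\ge1}\tau_i$. If $\tau_0\le0$, return $(0,0)$. Otherwise put $w_0:=(0,0)$ and, for $0\le i\le k$,
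\[
w_{i+1}=(t_{i+1},x_{i+1}):=\big(t_i+\tau_i,\ x_i+\sqrt{4\Lambda\tau_i}\,\xi_i\big),
\]
with independent standard normal vectors $\xi_i$. Return $Y:=x_{k+1}$ and
\[
W:=\frac{Z(w_0,w_1)\prod_{i=1}^kH(w_i,w_{i+1})-\bar Z(w_0,w_1)\prod_{i=1}^k\bar H(w_i,w_{i+1})}
{2^{-k-1}\prod_{i=0}^kg_{4\Lambda\tau_i}(x_{i+1}-x_i)\prod_{i=1}^k\beta\tau_i^{\beta-1}}.
\]
The cost is $O(k+1)$. Exchanging one factor at a time and using \eqref{Hbound}, we get $|W|\le C^{k+1}r^{(1-\kappa)\alpha}$. Given $k$, the event $\tau_0>0$ has probability $\Gamma(1+\beta)^k/\Gamma(1+k\beta)$, which decays faster than any exponential. This proves the bound on $\e[W^2]$. The denominator of $W$ is the sampling density, so the identity follows from Lemma \ref{classical} (i).
\end{proof}

\subsubsection*{The density of the regularized diffusion}

Fix an integer $M>d+1$, to be chosen later.

\begin{Lem}\label{short}
For each $(t,x)$ with $t+h\le1$, one can compute at cost $O(1)$ a polynomial $\Pi_{t,x}$, with degree and coefficients bounded by $C$, such that
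\[
q_t(x,y):=g_{h\bar a(t,x)}(y-x)\Big\{1+\theta\,\Pi_{t,x}\Big(\frac{y-x}{\sqrt h}\Big)\Big\}
\]
satisfies $\int|q_t(x,y)-\bar p((t,x),(t+h,y))|\,\rd y\le C\theta^M$.
\end{Lem}
\begin{proof}
Put $A(\tau,z):=\bar a(t+r^2\tau,x+rz)$ and $V(\tau,z):=r\bar b(t+r^2\tau,x+rz)$. By Lemma \ref{surrogate}, all their derivatives are bounded uniformly in $n$. If $\bar X(t)=x$, then the process $(\bar X(t+h\tau)-x)/\sqrt h$, $\tau\in[0,1]$, has the forward operator
\[
\mathcal Av=\tfrac12\sum_{k,l}\partial_k\partial_l\big(A_{kl}(\theta^2\tau,\theta z)v\big)-\mathrm{div}\big(\theta V(\theta^2\tau,\theta z)v\big).
\]
Expand it in powers of $\theta$ as $\sum_i\theta^i\mathcal A_i$. Then $\mathcal A_0=\frac12A(0,0):D^2$. The two coefficients of $\mathcal A_i$ are polynomials in $(\tau,z)$, parabolically homogeneous of degrees $i$ and $i-1$.

Let $v_0(\tau,\cdot):=g_{\tau A(0,0)}$, and for $1\le j<M$ solve
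\[
(\partial_\tau-\mathcal A_0)v_j=\sum_{i=1}^j\mathcal A_iv_{j-i},\qquad v_j(0,\cdot)=0.
\]
After a Fourier transform in $z$, induction shows that $\hat v_j/\hat v_0$ is a polynomial in $(\tau,\xi)$. It is found by differentiating and integrating polynomials, and it contains only monomials $\tau^k\xi^\nu$ with $2k-|\nu|=j$. Therefore
\[
v_j(\tau,z)=\tau^{j/2}\Pi_j(z/\sqrt\tau)\,v_0(\tau,z),
\]
where $\Pi_j$ is a polynomial with bounded coefficients, computable at cost $O(1)$. The sum $v:=\sum_{j<M}\theta^jv_j$ satisfies
\[
(\partial_\tau-\mathcal A)v=-\sum_{j<M}\theta^j\Big(\mathcal A-\sum_{i<M-j}\theta^i\mathcal A_i\Big)v_j .
\]
Write $N=M-j$. By Taylor's formula, the two coefficients $A',V'$ of the operator in parentheses obey
\[
|D^kA'|+\sqrt\tau\,|D^kV'|\le C\theta^N\tau^{(N-k)/2}(1+|z|/\sqrt\tau)^N,\qquad k\le2.
\]
Hence $\|(\partial_\tau-\mathcal A)v(\tau)\|_1\le C\theta^M\tau^{M/2-1}$.

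Let $u$ solve the backward equation of the rescaled process, with smooth compactly supported terminal value $\phi$. Then $|u|\le\|\phi\|_\infty$, and $\int vu\,\rd z\to u(0,0)$ as $\tau\downarrow0$. Also $\frac{\rd}{\rd\tau}\int vu\,\rd z=\int u\,(\partial_\tau-\mathcal A)v\,\rd z$. Thus
\[
\Big|\int v(1,z)\phi(z)\,\rd z-u(0,0)\Big|\le C\theta^M\|\phi\|_\infty.
\]
Undoing the scaling proves the lemma, with $\Pi_{t,x}:=\sum_{1\le j<M}\theta^{j-1}\Pi_j$.
\end{proof}

\begin{Lem}\label{density}
Fix $K>0$. For large $n$ one can compute, at expected cost $Cn$, a function $p^\flat$ that vanishes outside $[-R,R)^d$, is a polynomial of bounded degree on each cube of the grid $\delta\mathbb Z^d$, and surely satisfies
\[
\|p^\flat-\bar p_1\|_1\le n^{-K},\qquad|p^\flat(y)|\le Ce^{-c|y|^2}+n^{-K}.
\]
\end{Lem}
\begin{proof}
Put $t_k:=kh$ and $\varrho:=\sqrt h\log(1/\theta)$. Define $\|v\|_h:=\max_{k\le M}h^{k/2}\|D^kv\|_\infty$. After rescaling space by $\sqrt h$, Lemma \ref{classical} (iv) gives
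\begin{align}\label{smooth}
\|\bar P_{t,t'}v\|_h\le C\|v\|_\infty\qquad\text{if }t'-t\ge h.
\end{align}

\emph{Step 1: a lattice chain.} For $x,y\in\delta\mathbb Z^d$, let $Q_k(x,y)$ be proportional to $q_{t_k}(x,y)\mathbf 1_{\{|y-x|\le\varrho\}}$, with row sums one. These numbers are nonnegative, because $\theta|\Pi_{t,x}|\le1/2$ on the relevant range when $n$ is large.

Since $M>d$, Poisson summation gives $|\delta^d\sum_yF(y)-\int F|\le C\delta^M\|D^MF\|_1$ for $F\in C^M$ with Gaussian decay. For $F=q_{t_k}(x,\cdot)v$ the right side is at most $C\theta^M\|v\|_h$. The terms with $|y-x|>\varrho$ contribute at most $C\theta^M\|v\|_\infty$. Taking $v=1$ shows that the normalizing factor is $\delta^d(1+O(\theta^M))$. With Lemma \ref{short} we obtain
\[
|Q_kv(x)-\bar P_{t_k,t_{k+1}}v(x)|\le C\theta^M\|v\|_h.
\]
Let $(Y_k)$ be the chain with these transition matrices and $Y_0=0$. We consider $t_k\le1$ in general, and $t_k\le2$ in the autonomous case. Telescoping, with \eqref{smooth}, gives
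\[
|\e[v(Y_k)]-\bar P_{0,t_k}v(0)|\le Ch^{-1}\theta^M\|v\|_h.
\]
Apply this to a smooth cutoff function. Since $e^{-cR^2}\le C\theta^M$, we find $\p(Y_k\notin[-R,R]^d)\le Ch^{-1}\theta^M$.

Let $\tilde Y$ be the chain that jumps to $0$ whenever it would leave $[-R,R]^d$, with transition matrices $\tilde Q_k$. It agrees with $Y$ until the first exit. A union bound gives
\begin{align}\label{chain}
|\e[v(\tilde Y_k)]-\bar P_{0,t_k}v(0)|\le Ch^{-2}\theta^M\|v\|_h.
\end{align}
Each $\tilde Q_k$ is irreducible, and its nonzero entries are at least $e^{-C\log^2n}$. Their number, and the cost of computing them, are at most a constant times
\[
N_Q:=(R/\delta)^d\theta^{-2d}=r^{-d}\theta^{-5d}.
\]

In the next two steps we compute a signed measure $\pi$ on the lattice, with $\|\pi\|_{\ell^1}\le C$, such that
\begin{align}\label{pi}
|\pi(v)-\bar P_{0,1-h}v(0)|\le Ch^{-2}\theta^M\|v\|_h\quad\text{for all }v.
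\end{align}

\emph{Step 2: the case $D=d+2$.} Let $\pi$ be the law of $\tilde Y_{1/h-1}$, computed by successive vector--matrix products. Then \eqref{pi} is \eqref{chain}. By \eqref{param}, the cost is
\[
Ch^{-1}N_Q=Cr^{-D}\theta^{-5d-2}\le Cn^{1-3\kappa/10}.
\]

\emph{Step 3: the case $D=d$.} Now $\tilde Q_k=\tilde Q$ does not depend on $k$. Put $\lambda:=h/(h+\theta)$ and $\mathcal R:=\lambda(I-(1-\lambda)\tilde Q)^{-1}$. Let $G_1,G_2,\dots$ be independent of each other and of $\tilde Y$, with $\p(G_i=k)=\lambda(1-\lambda)^k$ for $k\ge0$. Put $T_j:=h(G_1+\dots+G_j)$. If $\mathbf e_0$ is the unit mass at $0$, then $\mathbf e_0\mathcal R^j$ is the law of $\tilde Y_{T_j/h}$.

The variable $hG_1/\theta$ has mean $1$, variance $1+h/\theta$ and uniformly bounded moments of each order. For $0\le i<2M$ set
\[
j_i:=\theta^{-1}+i\lfloor\theta^{-1/2}\rfloor,\qquad U_i:=\frac{T_{j_i}-(1-h)}{\sqrt\theta}.
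\]
As $n\to\infty$, the mean of $U_i$ tends to $i$ and its variance tends to $1$. Its cumulant of order $k\ge3$ is $O(\theta^{k/2-1})$. So the matrix $(\e[U_i^k])_{0\le i,k<2M}$ tends to $(\e[(i+\xi)^k])$, where $\xi$ is standard normal. Since $\e[(x+\xi)^k]$ is a monic polynomial of degree $k$ in $x$, the limit has a nonzero Vandermonde determinant. Hence for large $n$ there are bounded numbers $c_i$ with
\[
\sum_ic_i\,\e[U_i^k]=\mathbf 1_{\{k=0\}},\qquad0\le k<2M.
\]
The moments are explicit, so the $c_i$ are computed at cost $O(1)$.

Let $\psi(t):=\bar P_tv(0)$. By Lemma \ref{classical} (iii) and the boundedness of $\psi$, for all $t\ge0$ the value $\psi(t)$ differs from the Taylor polynomial of degree $2M-1$ at $1-h$ by at most $C\|v\|_\infty|t-(1-h)|^{2M}$. Therefore
\[
\Big|\sum_ic_i\,\e[\psi(T_{j_i})]-\psi(1-h)\Big|\le C\theta^M\|v\|_\infty.
\]
Also $\p(T_{j_i}>2)\le C\theta^M$, by Markov's inequality. Together with \eqref{chain}, this shows that $\sum_ic_i\mathbf e_0\mathcal R^{j_i}$ satisfies \eqref{pi}.

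To compute it, apply $\mathcal R$ successively at most $2/\theta$ times, using the certified form of Lemma \ref{pagerank} with $\eta=\theta^{M+1}$. As $\mathcal R$ is stochastic, the errors add up to at most $C\theta^M$ in $\ell^1$. So the result $\pi$ satisfies \eqref{pi} surely. The expected cost is
\[
\theta^{-1}N_Q\,n^{o(1)}\le n^{1-2\kappa/5+o(1)}.
\]

\emph{Step 4: a piecewise polynomial density.} Put $\hat p(y):=\sum_x\pi(x)q_{1-h}(x,y)$. For bounded $f$, apply Lemma \ref{short}, and then \eqref{pi} and \eqref{smooth} with $v=\bar P_{1-h,1}f$. This gives $\|\hat p-\bar p_1\|_1\le Ch^{-2}\theta^M$.

On a cube of the grid $\delta\mathbb Z^d$ inside $[-R,R)^d$, with corner $y_0$, let $p^\flat$ be the Taylor polynomial of degree $M-1$ at $y_0$ of
\[
\sum_{|x-y_0|\le\varrho}\pi(x)q_{1-h}(x,\cdot).
\]
All these polynomials together cost $CN_Q$. On the cube, the omitted terms and the Taylor remainder are both at most $Ch^{-d/2}\theta^M$. The mass of $\bar p_1$ outside $[-R,R)^d$ is at most $C\theta^M$. Hence
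\[
\|p^\flat-\bar p_1\|_1\le C(h^{-2}+R^dh^{-d/2})\theta^M.
\]
By equivalence of norms on polynomials, on each grid cube $J$,
\[
\sup_J|p^\flat|\le C\delta^{-d}\int_J|p^\flat|\le C\sup_J\bar p_1+C\delta^{-d}\|p^\flat-\bar p_1\|_1.
\]
The numbers $h^{-1}$, $\delta^{-1}$ and $R$ are bounded by powers of $n$ that do not depend on $M$, while $\theta^M\le Cn^{-M\kappa/(10d)}$. So a large fixed $M$, together with Lemma \ref{classical} (ii), gives both assertions.
\end{proof}

\subsubsection*{Integration of the payoff}

\begin{proof}[Proof of Theorem \ref{rule}]
Take $p^\flat$ from Lemma \ref{density} with $K:=1+\alpha/D$. We argue conditionally on $p^\flat$.

Divide each unit cube $j+[0,1)^d\subset[-R,R)^d$ into cubes of side $\ell_j$. Their total number is at most $Cn\sum_j(1+|j|)^{-2d}\le Cn$. By \eqref{param} and $D\ge d$,
\[
\ell_j/\delta\le Cn^{-1/d}\theta^{-4}r^{-1}\le Cn^{-3\kappa/(5d)}\le1.
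\]
All side lengths are powers of two, so $p^\flat$ is a single polynomial on each of these cubes.

For such a cube $J=y_0+[0,\ell)^d$, draw $U$ uniformly from $[0,1)^d$ and $V$ uniformly from $J$, independently of everything else. Let $If$ be the tensor interpolant of $f$ at the nodes $y_0+\ell(i+U)/m$, $i\in\{0,\dots,m-1\}^d$. Put
\[
\Theta_J:=\int_J(If)\,p^\flat\,\rd y+\ell^d\,(f-If)(V)\,p^\flat(V).
\]
This is a linear combination of $m^d+1$ values of $f$, and it is computed at cost $O(1)$. Given $U$, its mean is $\int_Jfp^\flat$ and its variance is at most $\ell^d\sup_J|p^\flat|^2\,\|f-If\|^2_{L^2(J)}$.

The operator $I$ reproduces polynomials of degree less than $m$, and its Lebesgue constant is bounded uniformly in $U$. Each node is uniform on one of the $m^d$ congruent subcubes of $J$. Hence $\e\|I(f-P)\|^2_{L^2(J)}\le C\|f-P\|^2_{L^2(J)}$ for every such polynomial $P$, and
\[
\mathrm{Var}[\Theta_J]\le C\ell^d\sup_J|p^\flat|^2\inf_{\deg P<m}\|f-P\|^2_{L^2(J)}.
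\]
Summing, and using Lemma \ref{density} and $\ell_j^d\le n^{-1}(1+|j|)^{2d}$, we get
\[
\mathrm{Var}\Big[\sum_J\Theta_J\Big]\le\frac Cn\sum_je^{-c|j|^2}\mathcal E_j(f,\ell_j)^2+CR^dn^{-2K}\|f\|_\infty^2.
\]

Finally, take $n$ independent samples $(W_i,Y_i)$ from Lemma \ref{difference}, and define
\[
\mu_n(f):=\sum_J\Theta_J+\frac1n\sum_{i=1}^nW_if(Y_i).
\]
Its mean is $\int fp^\flat+S-\bar S$, which is within $n^{-K}\|f\|_\infty$ of $S$. The second sum has variance at most $Cn^{-1}r^{2(1-\kappa)\alpha}\|f\|_\infty^2$. Since $R^d\le n$ and $r\asymp n^{-(1-\kappa)/D}$, the theorem follows.
\end{proof}

\subsubsection*{Lower bounds}

The following form of Bakhvalov's argument does not require $S$ to be linear in the input.

\begin{Lem}\label{hidden}
Let $kL$ disjoint sets, called cells, be split into $k$ groups of $L$ cells. Consider inputs indexed by $(\iota,\xi)\in\{1,\dots,L\}^k\times\{-1,1\}^k$. Suppose that they agree with a fixed input except on the cell $\iota_g$ of each group $g$, where they depend only on $(\iota_g,\xi_g)$. Suppose also that changing any one $\xi_g$ from $-1$ to $1$ always raises $S$ by at least $\Delta>0$.

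If an algorithm makes at most $kL/16$ evaluations on average on each of these inputs, then its mean square error is at least $k\Delta^2/8$ on one of them.
\end{Lem}
\begin{proof}
Choose $(\iota,\xi)$ uniformly at random. Call $g$ found if the algorithm evaluates in the cell $\iota_g$, and let $n_g$ be the number of evaluations in group $g$. Given its random numbers and the data of the other groups, the algorithm visits the cells of $g$ in a fixed order until it meets $\iota_g$. So
\[
\p(g\text{ is found})\le\tfrac14+\p(n_g>L/4)\le\tfrac14+4\e[n_g]/L.
\]
On average, therefore, at least $k/2$ groups are not found.

Now condition on the random numbers, on $\iota$, and on the found groups and their signs. This determines the output. The remaining signs are still independent and uniform, and each has covariance at least $\Delta/2$ with $S$. By Bessel's inequality, the conditional variance of $S$ is at least $\Delta^2/4$ times their number.
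\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the upper bound, apply Theorem \ref{rule} with $m>s$, with a smaller $\kappa$, and with $n$ replaced by a fixed fraction of $n$. Lemma \ref{besov} gives
\[
\sum_je^{-c|j|^2}\mathcal E_j(f,\ell_j)^2\le Cn^{-2s_*/d}.
\]
For the lower bounds we may assume that $n$ is large.

\emph{The payoff term.} Fix any $(a,b)\in\mathcal C_D^\alpha$. Let $\rho$ be a power of two with $32n\le\rho^{-d}\le Cn$, and divide $[0,1)^d$ into cells of side $\rho$. With $\zeta$ as in \eqref{sstar}, put $L:=\lfloor\rho^{-\zeta}\rfloor$ and $k:=\lfloor\rho^{-d}/L\rfloor$. Then $kL\ge16n$ and $k\asymp\rho^{\zeta-d}$.

Fix a nonzero smooth function $0\le\phi\le1$ with compact support in the open unit cube, and let $\phi_{g,i}$ be its rescaled copy on cell $i$ of group $g$. Consider
\[
f:=c_0\,\rho^{s-\zeta/p}\sum_{g=1}^k\xi_g\phi_{g,\iota_g}.
\]
Since $\zeta\le sp$, we have $|f|\le c_0$. Moreover,
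\begin{align}\label{bumps}
\|D^if\|_p\le Cc_0\,\rho^{s-i},\qquad0\le i\le\lfloor s\rfloor+1.
\end{align}
Thus $\|\Delta_z^{\lfloor s\rfloor+1}f\|_p\le Cc_0\rho^s\min\{1,|z|/\rho\}^{\lfloor s\rfloor+1}$, and $f\in\mathcal F^{s,p}$ for small $c_0$.

By Lemma \ref{classical} (ii), Lemma \ref{hidden} applies with $\Delta=c\rho^{s-\zeta/p+d}$. The root mean square error is therefore at least
\[
c\sqrt k\,\Delta\ge c\rho^{s_*+d/2}\ge cn^{-1/2-s_*/d}.
\]

\emph{The coefficient term.} Take $b=0$ and $f(x)=-c_0e^{-|x|^2/2}$, which lies in $\mathcal F^{s,p}$ for small $c_0$. For $a=I$, the solution of the backward equation is
\[
u_0(t,x)=-c_0(2-t)^{-d/2}e^{-|x|^2/(2(2-t))}.
\]
It satisfies $\partial_1^2u_0\ge c$ on $\Omega:=[0,1]\times[-\frac12,\frac12]^d$.

If $D=d+2$, divide $[\frac14,\frac12]\times[-\frac12,\frac12]^d$ into boxes of duration $\rho^2$ and side $\rho$. If $D=d$, divide $\Omega$ into the sets $[0,1]\times J$, where $J$ is a cube of side $\rho$. In both cases choose the power of two $\rho$ so that the number $k\asymp\rho^{-D}$ of cells lies between $16n$ and $Cn$. Let $\phi_g\ge0$ be rescaled copies of one smooth bump function on these cells, independent of $t$ when $D=d$. Let $E$ be the matrix whose only nonzero entry is $E_{11}=1$, and set
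\[
a^\xi:=I+c_1\rho^\alpha\sum_g\xi_g\phi_g\,E.
\]
A derivative of $a^\xi-I$ of degree $i$ is bounded by $Cc_1\rho^{\alpha-i}$. Hence $(a^\xi,0)\in\mathcal C^\alpha_D$ for small $c_1$, and $\|a^\xi-I\|_{(\gamma/2)}\le C\rho^{\alpha-\gamma/2}$.

Let $u^\xi$ solve the backward equation for $a^\xi$ with terminal value $f$. Lemma \ref{classical} (v), applied to $u^\xi-u_0$, gives $\|D^2(u^\xi-u_0)\|_\infty\le C\rho^{\alpha-\gamma/2}$. So for large $n$ we have $\partial_1^2u^\xi\ge c$ on $\Omega$, for all $\xi$.

Let $\xi^+$ and $\xi^-$ differ only in that $\xi^\pm_g=\pm1$, and let $X^+$ be the diffusion with matrix $a^{\xi^+}$. It\^o's formula for $u^{\xi^-}(t,X^+(t))$ gives
\[
S(\xi^+)-S(\xi^-)=c_1\rho^\alpha\,\e\int_0^1\big(\phi_g\,\partial_1^2u^{\xi^-}\big)(t,X^+(t))\,\rd t\ge c\rho^{\alpha+D}.
\]
Here the integrand is nonnegative, and we used Lemma \ref{classical} (ii) for $t\in[\frac14,\frac12]$. Lemma \ref{hidden} with $L=1$ now bounds the error from below by $c\rho^{\alpha+D/2}\ge cn^{-1/2-\alpha/D}$.
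\end{proof}

\section{Applications}\label{sec3}

For given classes of data, call the least expected cost of root mean square error $\varepsilon$ the complexity. By Theorem \ref{main} it equals
\[
\varepsilon^{-2/(1+2\min\{\alpha/D,\ s_*/d\})+o(1)},
\]
and the $o(1)$ can be dropped, up to constant factors, if $\alpha/D>s_*/d$.

\subsection{Payoffs of bounded variation}

\begin{proof}[Proof of Theorem \ref{intro}]
If $f\in BV(\real^d)$, then $\|\Delta_zf\|_1\le|z|\,|Df|(\real^d)$. So the unit ball of $BV\cap L^\infty$ lies in $2\mathcal F^{1,1}$, and the upper bound of Theorem \ref{main} applies with $s_*=1/2$. By \eqref{bumps}, the payoffs used for the payoff term of the lower bound lie in this ball when $c_0$ is small. Finally, $\alpha/d>1/(2d)$.
\end{proof}

\begin{Eg}
The Gaussian payoff used for the coefficient term also lies in this ball. So the whole of Theorem \ref{main} holds for the unit ball of $BV\cap L^\infty$. The table compares the result with the MLMC bounds of \cite[Section 3.2]{TTY}, in which we omit an arbitrarily small loss in the exponent.
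\begin{center}
\begin{tabular}{l|c|c}
coefficients & bound in \cite{TTY} & complexity\\ \hline
autonomous and Lipschitz, $d\ge1$ & $\varepsilon^{-3}$ & $\varepsilon^{-2d/(d+1)}$\\
Lipschitz in $x$, $\frac12$-H\"older in $t$, $d\ge3$ & $\varepsilon^{-3}$ & $\varepsilon^{-2d/(d+1)}$\\
the same, $d=2$ & $\varepsilon^{-3}$ & $\varepsilon^{-4/3+o(1)}$\\
the same, $d=1$ & $\varepsilon^{-3}$ & $\varepsilon^{-6/5+o(1)}$\\
the smooth $C_b^{1,3}$ setting of \cite{TTY}, $d\ge1$ & $\varepsilon^{-5/2}$ & $\varepsilon^{-2d/(d+1)}$
\end{tabular}
\end{center}
The first four rows are the case $\alpha=1$. For the last row, the upper bound is the case $\alpha=2$, and the lower bound holds for each single equation.
\end{Eg}

\subsection{Payoffs in Sobolev spaces}

\begin{Eg}
Let $s\in(0,1)$ and $p\in[1,\infty)$. The unit ball of $W^{s,p}\cap L^\infty$ lies in a multiple of $\mathcal F^{s,p}$. By \eqref{bumps}, the payoffs of the lower bound satisfy $\|\Delta_zf\|_p\le Cc_0\rho^s\min\{1,|z|/\rho\}$, so they lie in this ball for small $c_0$. Since $s_*<1$, for autonomous Lipschitz coefficients the complexity has the exact order
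\[
\varepsilon^{-2d/(d+2s_*)}.
\]
For $d\ge2$ we have $s_*=s\min\{1,p/2\}$.
\end{Eg}

\begin{Eg}
Let $f$ be bounded and belong to one of the spaces $W^{1,\Phi}(\real^d)$ or $W^{1,p(\cdot)}(\real^d)$ considered in \cite{TTY}. The generalized H\"older inequality shows that the integrals of $|Df|$ over unit cubes are uniformly bounded. Poincar\'e's inequality and the boundedness of $f$ then give $\mathcal E_j(f,\ell)^2\le C_f\,\ell$. By Theorem \ref{rule}, cost $O(\varepsilon^{-2d/(d+1)})$ suffices whenever $\alpha/D>1/(2d)$. For these two scales we claim only the upper bound.
\end{Eg}

\end{document}
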